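\documentclass[10pt]{amsart}
\usepackage[margin=3.5cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\acou}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

\begin{document}

\title[Negative eigenvalues from a coordinate cube]{Negative eigenvalues of the
Yamabe operator\\ from a single coordinate cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short and self-contained proof of a theorem of
Canzani-Gover-Jakobson-Ponge and El Sayed: on a closed manifold of dimension
$n\geq 3$, the number of negative eigenvalues of the Yamabe operator is unbounded
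as the metric varies. We write down a diagonal metric on one coordinate cube and
apply the min-max principle. No existence theorem for negatively curved metrics is
used. We also show that, when $n\geq 4$, the same metrics give the Paneitz operator
arbitrarily many negative eigenvalues.
\end{abstract}

\maketitle

\section{Introduction}

The spectrum of the Yamabe operator of a closed manifold $M^n$, $n\geq 3$, has been
tied to scalar curvature since the early work on the Yamabe problem. The sign of the
first eigenvalue tells which sign the scalar curvature can have in a conformal class
(see Kazdan-Warner~\cite{KW}). Topology may prevent this eigenvalue from being
positive. By results of Aubin~\cite{Au} and El\'iasson~\cite{El}, it never prevents
it from being negative.

Canzani, Gover, Jakobson and Ponge~\cite[Theorem~4.6]{CGJP1} proved much more: for
every $m\in\N$, any closed connected manifold of dimension $n\geq3$ carries a metric
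whose Yamabe operator has $m$ or more negative eigenvalues. They deduced this from a
deep theorem of Lohkamp~\cite{Lo}, which prescribes finitely many eigenvalues of the
Laplacian together with the volume and an upper bound on the Ricci curvature.

El Sayed~\cite[\S3]{ES} obtained the same result by the simplest route we know of in
the literature. She takes from Aubin's theorem a metric on $\mathbb{S}^n$ with
negative first eigenvalue, shows that a test function can be cut off near a point
while keeping its energy negative, and forms the connected sum of $M$ with $m$ such
spheres. The construction of negative curvature is thus left to Aubin's theorem.
Later, Henry-Petean~\cite{HP} realized every sufficiently large integer as the exact
number of negative eigenvalues, using the results of B\"ar-Dahl~\cite{BD} and
Gover-Hassannezhad-Jakobson-Levitin~\cite{GHJL}.

Our purpose is to prove the theorem directly (Theorem~\ref{thm:main}). On a
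coordinate cube $(0,1)^n\subset M$ we use the metric
\[
 dx_1^2+e^{2sx_1}dx_2^2+e^{2s(1-x_1)}dx_3^2+dx_4^2+\cdots+dx_n^2 .
\]
It dominates the Euclidean metric, its volume density is constant, and its scalar
curvature is $-2s^2$. For a fixed function supported in the cube, the gradient term
of the Rayleigh quotient therefore stays bounded as $s\to\infty$, while the
curvature term tends to $-\infty$. This is the whole argument. It needs neither
Lohkamp's theorem nor Aubin's, and it involves no cut-off estimate and no connected
sum. It treats all $m$ at once, the Aubin-El\'iasson case $m=1$ included.

The ingredients have a history. Up to scale, the metric above is the product of the
geometry $\mathrm{Sol}$ with $\R^{n-3}$, and its curvature is classical (see
Milnor~\cite{Mi}). Lowering scalar curvature by an anisotropic deformation in a ball
is the idea behind~\cite{Au,El} (see also~\cite[Chapter~4]{Be}). Test functions
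supported in an implanted piece are used in~\cite{ES}, and homogeneous metrics with
scalar curvature tending to $-\infty$ appear in the Heisenberg examples
of~\cite[\S6]{CGJP1}. The closest formula we know is that of
Aliouane-Rifford-Theilli\`ere~\cite[\S3]{ART}, who reprove a theorem of Lohkamp on
scalar curvature by convex integration. They use the diagonal metrics
$(1,e^{2f_2},e^{2f_3},1,\ldots,1)$, where $f_2$ and $f_3$ oscillate rapidly and are
opposite to leading order. Our observation is that, for counting eigenvalues, two
affine functions suffice and leave no error term to estimate.

It is asked in~\cite[\S7.5]{CGJP1} whether the theorem extends to the conformal
powers of the Laplacian of higher order. As a by-product, we answer this positively
for the Paneitz operator on all closed manifolds of dimension $n\geq4$
(Theorem~\ref{thm:Paneitz}). We have not found this statement in the literature.

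Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:Yamabe} contains the proof
of the main theorem, followed by some complements. Section~\ref{sec:Paneitz} deals
with the Paneitz operator, and Section~\ref{sec:open} records what remains open.

\section{The Yamabe and Paneitz operators}\label{sec:prelim}

Throughout the paper $M$ is a closed manifold of dimension $n\geq3$. Given a metric
$g$, we write $\Delta_g=\delta d$ for its nonnegative Laplacian and $R_g$ for its
scalar curvature, and $\acou{\cdot}{\cdot}$ and $\|\cdot\|$ refer to $L^2(M,dv_g)$.
The \emph{Yamabe operator} is
\[
 P_{1,g}:=\Delta_g+\frac{n-2}{4(n-1)}R_g .
\]
The \emph{Paneitz operator}~\cite{Pa}, which is needed only from
Section~\ref{sec:Paneitz} on, is
\begin{equation}\label{eq:Paneitz}
 P_{2,g}:=\Delta_g^2+\delta\bigl((n-2)Jg-4S\bigr)d
 +\frac{n-4}{2}\Bigl(\Delta_gJ+\frac n2J^2-2|S|^2\Bigr),
\end{equation}
where $J=\frac{1}{2(n-1)}R_g$ and $S=\frac1{n-2}(\Ric_g-Jg)$.

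Both operators are self-adjoint and elliptic with positive principal symbol. Their
eigenvalues, listed in increasing order with multiplicity, are given by the min-max
principle,
\begin{equation}\label{eq:minmax}
 \lambda_m(P_{k,g})=\inf_{\substack{E\subset C^\infty(M)\\ \dim E=m}}\
 \max_{u\in E\setminus\{0\}}\frac{\acou{P_{k,g}u}{u}}{\|u\|^2}.
\end{equation}
Here one may work either with real-valued or with complex-valued functions.

\section{Negative eigenvalues of the Yamabe operator}\label{sec:Yamabe}

In this section, we prove the main theorem. Set $\Omega:=(0,1)^n$, and for $s\geq0$
equip $\R^n$ with the metric
\[
 h_s:=dx_1^2+e^{2sx_1}dx_2^2+e^{2s(1-x_1)}dx_3^2+\sum_{4\leq j\leq n}dx_j^2 .
\]

\begin{lemma}\label{lem:model}
We have $R_{h_s}=-2s^2$ and $dv_{h_s}=e^s\,dx$. Moreover, on $\Omega$ every smooth
function $u$ satisfies $|du|^2_{h_s}\leq\sum_j(\partial_ju)^2$.
\end{lemma}
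\begin{proof}
For a warped product $dx_1^2+a(x_1)^2dx_2^2+b(x_1)^2dx_3^2$, the three coordinate
planes have sectional curvatures
\[
 K_{12}=-\frac{a''}{a},\qquad K_{13}=-\frac{b''}{b},\qquad K_{23}=-\frac{a'b'}{ab}
\]
(see, e.g., \cite[Chapter~4]{Pe}). With $a=e^{sx_1}$ and $b=e^{s(1-x_1)}$ these are
$-s^2$, $-s^2$ and $s^2$. The remaining factor $\R^{n-3}$ is flat, so
$R_{h_s}=2(K_{12}+K_{13}+K_{23})=-2s^2$. The volume density is $ab=e^s$. The last
claim holds because $a,b\geq1$ on $\Omega$.
\end{proof}

We now place this metric in $M$. Identify an open set $U\subset M$ with $\R^n$ by a
chart. Choose any metric $\bar g$ on $M$ and any $\chi\in C_c^\infty(U,[0,1])$ equal
to $1$ on $\Omega$. Then
\begin{equation}\label{eq:gs}
 g_s:=\chi h_s+(1-\chi)\bar g
\end{equation}
is a smooth metric on $M$ which agrees with $h_s$ on $\Omega$.

\begin{theorem}\label{thm:main}
Let $M$ be a closed manifold of dimension $n\geq3$, and let $m\in\N$. For all large
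$s$, the Yamabe operator of $(M,g_s)$ has at least $m$ negative eigenvalues, counted
with multiplicity.
\end{theorem}
\begin{proof}
Fix an $m$-dimensional subspace $E\subset C_c^\infty(\Omega,\R)$. Since $E$ is
finite-dimensional, there is a constant $C$ such that
$\int_\Omega\sum_j(\partial_ju)^2\,dx\leq C\int_\Omega u^2\,dx$ for all $u\in E$.
Neither $E$ nor $C$ depends on $s$. By Lemma~\ref{lem:model}, every
$u\in E\setminus\{0\}$ satisfies
\begin{equation}\label{eq:Rayleigh}
 \frac{\acou{P_{1,g_s}u}{u}}{\|u\|^2}
 =\frac{\int_\Omega|du|^2_{h_s}\,dx}{\int_\Omega u^2\,dx}-\frac{n-2}{2(n-1)}\,s^2
 \leq C-\frac{s^2}{4}.
\end{equation}
Hence $\lambda_m(P_{1,g_s})\leq C-\frac14s^2$ by~\eqref{eq:minmax}, and this is
negative for $s>2\sqrt C$.
\end{proof}

\begin{remark}
The theorem does not require $M$ to be connected, and $g_s$ coincides with the
arbitrary metric $\bar g$ outside the arbitrarily small set $U$. The proof is also
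effective. Taking the infimum over $E$ replaces $C$ by the $m$-th Dirichlet
eigenvalue of the Euclidean unit cube. These eigenvalues are the numbers
$\pi^2(l_1^2+\cdots+l_n^2)$ with integers $l_j\geq1$. Therefore $P_{1,g_s}$ has at
least $N^n$ negative eigenvalues as soon as $s>2\pi\sqrt n\,N$.
\end{remark}

\begin{remark}
Constant negative scalar curvature on $\Omega$ would not be enough by itself. A
domain in hyperbolic space is conformal to a Euclidean one, so it carries no
compactly supported function of negative energy. What makes~\eqref{eq:Rayleigh} work
is that the expansion in $x_2$ and the contraction in $x_3$ cancel in the volume
density but not in the curvature. This is also where the hypothesis $n\geq3$ enters.
\end{remark}

Nodal sets of null-eigenfunctions are among the conformal invariants studied
in~\cite{CGJP1}. The path $(g_s)_{s\geq0}$ shows that they occur on every $M$
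(compare~\cite[Theorem~3.1]{CGJP2}).

\begin{corollary}
If $M$ is connected, then it carries infinitely many conformal classes whose Yamabe
operator has a null-eigenfunction that changes sign.
\end{corollary}
\begin{proof}
Let $m\geq2$ be any integer such that $\lambda_m(P_{1,g_0})>0$. The function
$s\mapsto\lambda_m(P_{1,g_s})$ is continuous (see~\cite[Lemma~3.4]{BD}), so by
Theorem~\ref{thm:main} it vanishes at some $s_m>0$. The first eigenvalue is simple
and has a positive eigenfunction. The null-eigenfunctions for $g_{s_m}$ are
orthogonal to that function, and so they change sign.

If $\hat g=e^{2\Upsilon}g$ and $\hat u=e^{\frac{2-n}{2}\Upsilon}u$, then conformal
covariance gives $\int\hat uP_{1,\hat g}\hat u\,dv_{\hat g}=\int uP_{1,g}u\,dv_g$.
By~\eqref{eq:minmax}, the number of nonpositive eigenvalues is thus a conformal
invariant (as in~\cite[\S3]{ES} and~\cite[\S4]{CGJP1}). This number is finite, and
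it is at least $m$ for $g_{s_m}$. Hence the metrics $g_{s_m}$ represent infinitely
many conformal classes.
\end{proof}

\section{The Paneitz operator}\label{sec:Paneitz}

In this section, we assume $n\geq4$ and keep the metrics~\eqref{eq:gs}. The only
change is that the test functions will oscillate in the flat direction $x_n$.

\begin{lemma}\label{lem:square}
Set $\sigma:=\frac{s^2}{(n-1)(n-2)}$, and define $\xi\geq0$ by
$\xi^2=\frac12(n^2-4n+8)\sigma$. Then, for all $u\in C_c^\infty(\Omega,\mathbb C)$,
\[
 \acou{P_{2,g_s}u}{u}=\|(\Delta_{g_s}-\xi^2)u\|^2+8(n-1)\sigma\|\partial_1u\|^2
 -4(n-2)(n^2-4n+2)\sigma^2\|u\|^2 .
\]
\end{lemma}
\begin{proof}
The reflections $x_j\mapsto-x_j$, $j\geq2$, are isometries of $h_s$, so its Ricci
tensor is diagonal. The sectional curvatures found in the proof of
Lemma~\ref{lem:model} then give $\Ric_{h_s}=-2s^2dx_1^2$. It follows that
$J=-(n-2)\sigma$ and $S=\sigma\bigl(h_s-2(n-1)dx_1^2\bigr)$, whence
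$|S|^2=(4n^2-11n+8)\sigma^2$. Thus
\begin{gather*}
 (n-2)Jh_s-4S=-2\xi^2h_s+8(n-1)\sigma\,dx_1^2,\\
 \frac{n-4}{2}\Bigl(\frac n2J^2-2|S|^2\Bigr)
 =\frac14(n-4)(n^3-20n^2+48n-32)\sigma^2=:q .
\end{gather*}
As $J$ is constant, \eqref{eq:Paneitz} yields
\[
 \acou{P_{2,g_s}u}{u}=\|\Delta_{g_s}u\|^2-2\xi^2\acou{\Delta_{g_s}u}{u}
 +8(n-1)\sigma\|\partial_1u\|^2+q\|u\|^2 .
\]
It remains to complete the square and to note that
\begin{align*}
 \xi^4-q&=\tfrac14\bigl((n^2-4n+8)^2-(n-4)(n^3-20n^2+48n-32)\bigr)\sigma^2\\
 &=4(n-2)(n^2-4n+2)\sigma^2 .\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{thm:Paneitz}
Let $M$ be a closed manifold of dimension $n\geq4$, and let $m\in\N$. For all large
$s$, the Paneitz operator of $(M,g_s)$ has at least $m$ negative eigenvalues,
counted with multiplicity.
\end{theorem}
\begin{proof}
Fix an $m$-dimensional complex subspace $E\subset C_c^\infty(\Omega,\mathbb C)$. The
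volume density being constant, on $\Omega$ we have
\[
 \Delta_{g_s}=-\partial_1^2-e^{-2sx_1}\partial_2^2-e^{-2s(1-x_1)}\partial_3^2
 -\sum_{4\leq j\leq n}\partial_j^2 ,
\]
and all the coefficients are at most $1$ in absolute value. For $\varphi\in E$, set
$u=e^{i\xi x_n}\varphi$. Since $n\geq4$,
\[
 (\Delta_{g_s}-\xi^2)u=e^{i\xi x_n}(\Delta_{g_s}\varphi-2i\xi\,\partial_n\varphi),
 \qquad \partial_1u=e^{i\xi x_n}\partial_1\varphi .
\]
Both $\sigma$ and $\xi^2$ are constant multiples of $s^2$, and $E$ is
finite-dimensional. So the sum of the first two terms in Lemma~\ref{lem:square} is
at most $C(1+s^2)\|u\|^2$, with $C$ independent of $s$ and $\varphi$. The third term
equals $-cs^4\|u\|^2$, where $c=c(n)>0$ because $n^2-4n+2>0$ for $n\geq4$.
Applying~\eqref{eq:minmax} to the space $e^{i\xi x_n}E$, we get
$\lambda_m(P_{2,g_s})\leq C(1+s^2)-cs^4$, which is negative for large $s$.
\end{proof}

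\section{Open problems}\label{sec:open}

Let $P_{k,g}$ be the GJMS operator of order $2k$ (see~\cite{GJMS}), with
$k\leq\frac n2$ if $n$ is even. Theorems~\ref{thm:main} and~\ref{thm:Paneitz} do not
settle the question of~\cite[\S7.5]{CGJP1} for $k\geq3$, nor for $(k,n)=(2,3)$.
Since $P_{k,g}$ is a local operator, and since any $M$ contains $m$ disjoint charts,
a positive answer to the following would settle it on all closed $n$-manifolds.

\begin{problem}
Suppose that $k\geq3$ or $(k,n)=(2,3)$. Are there a metric $h$ on $\R^n$ and a
function $u\in C_c^\infty(\R^n,\R)$ such that $\int uP_{k,h}u\,dv_h<0$?
\end{problem}

\end{document}
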